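\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sW}{\mathcal W}
\newcommand{\sP}{\mathcal P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sJ}{\mathcal J}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ep}{\epsilon}

\title[A Mori cone criterion for the decomposition theorem]{A Mori cone criterion for the decomposition of simply connected projective manifolds}
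\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simply connected projective manifold $X$ splits into a factor with trivial canonical bundle and a rationally connected factor if and only if $-K_X$ is non-negative on one face of the Mori cone that contains a movable class transverse to the MRC fibration. When the face is the whole cone, this is the decomposition theorem of Cao and H\"oring. Without simple connectedness the condition does not even make the MRC fibration isotrivial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The Beauville--Bogomolov decomposition has a counterpart for manifolds with nef anticanonical bundle. Cao and H\"oring \cite{CH19} proved that a simply connected projective manifold $X$ with $-K_X$ nef is a product $Y\times F$, where $K_Y\sim 0$ and $F$ is rationally connected. Their theorem was extended to projective klt pairs in \cite{CCM21,Wan20,MW21}; see also \cite{EIM23} for conditions on the non-nef locus. Matsumura, Wang, Wu and Zhang \cite{MWWZ} then treated K\"ahler generalised klt pairs of Calabi--Yau type, and in particular all compact K\"ahler manifolds with nef anticanonical bundle.

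In all these results $-K_X$ is pseudoeffective. The conclusion, however, imposes no such condition: $F$ may be the blow-up of $\PP^2$ in any number of points. In this paper we determine which part of the nefness causes the splitting, and obtain a condition that is both necessary and sufficient.

\begin{definition}
Let $X$ be a projective manifold, and let $F$ be a general fibre of its MRC fibration $\varphi$. Denote by $V\subset N^1(X)$ the space of classes that are numerically trivial on $F$. A class $\gamma\in N_1(X)$ is \emph{transverse} if $\eta\cdot\gamma>0$ for every non-zero pseudoeffective class $\eta\in V$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a simply connected projective manifold. The following are equivalent:
\begin{enumerate}[(a)]
\item $X\simeq Y\times F$, where $K_Y\sim 0$ and $F$ is rationally connected;
\item $-K_X$ is non-negative on some face of $\NE(X)$ that contains a transverse movable class.
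\end{enumerate}
\end{theorem}

If $H$ is ample, then $H^{\dim X-1}$ is transverse and movable. So the theorem of Cao and H\"oring is the case where the face is $\NE(X)$ itself. In general the face can be a single extremal ray, and we do not assume that it is rational, contractible or cut out by a nef class. It cannot be replaced by a single class: if $X$ is uniruled, adding many free rational curves to $H^{\dim X-1}$ always gives a transverse movable class on which $-K_X$ is positive. Faces defined by morphisms yield a relative version of the decomposition theorem.

\begin{corollary}\label{relative}
Let $X$ be a simply connected projective manifold, and let $g\colon X\to Z$ be a fibration onto a projective variety such that $-K_X$ is $g$-nef. Suppose that no non-zero pseudoeffective class is numerically trivial on the general fibres of both $g$ and $\varphi$. Then $X\simeq Y\times F$ as in Theorem \ref{main}.
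\end{corollary}

Theorem \ref{main} follows from the equality case of an inequality valid on every simply connected projective manifold. Let $\sP\subset N^1(X)$ be the closed convex cone generated by the line bundles without base points on a general fibre of $\varphi$, and let $\sC\subset N_1(X)$ be its dual. The cone $\sC$ lies between the movable cone and $\NE(X)$, and it contains every irreducible curve that meets a very general fibre. We call $\gamma\in\sC$ \emph{$\varphi$-extremal} if there is no non-zero $\delta\in V^\perp$ with $\gamma+\delta\in\sC$ and $\gamma-\delta\in\sC$.

\begin{theorem}\label{inequality}
Let $X$ be a simply connected projective manifold, and let $\Delta$ be an effective $\Q$-divisor such that $(F,\Delta|_F)$ is klt for a general fibre $F$ of the MRC fibration $\varphi$. If $\gamma\in\sC$ is transverse and $\varphi$-extremal, then
$$
(K_X+\Delta)\cdot\gamma\geq 0 .
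$$
Equality holds if and only if $X\simeq Y\times F$ with $K_Y\sim 0$ and $\Delta$ is pulled back from $F$.
\end{theorem}

Such classes $\gamma$ always exist, so the splitting is decided by one intersection number. Simple connectedness plays a larger role here than in the nef case, where the MRC fibration is locally trivial whatever the fundamental group is \cite[Thm.1.4]{CH19}. Example \ref{example} is a threefold that satisfies (b) and whose MRC fibration is not isotrivial. We only treat projective manifolds, and make no claim about the singular or K\"ahler spaces of \cite{MWWZ}.

\subsection{Strategy and organisation of the paper}

The frame of the proof is that of \cite{CH19}, which builds on \cite{DPS94,Zha05,Cao19}: one shows that certain direct images are trivial, deduces that the fibres have constant equations, and obtains a splitting of $T_X$. As in these papers we use Viehweg's fibre product and determinant arguments \cite{Vie83,Vie95}.

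In \cite{CH19} the nefness of $-K_X$ makes the direct images numerically flat. Our hypothesis gives less. Extremality provides line bundles $G_j$, more and more ample on $F$, that are close to $\sP$ and have $G_j\cdot\gamma\to0$. Their direct images are only flat in the limit, and their ranks are unbounded. We show that their slopes tend to zero and that $\ch_2/\rk$ is asymptotically non-negative. On a simply connected surface this forces a bundle and its dual to have almost as many sections as their rank. Multiplication of sections then improves ``almost trivial'' to ``trivial''.

Section \ref{sectionbundles} contains the statements on vector bundles, and Section \ref{sectionproof} applies them to the MRC fibration. An estimate for connections is postponed to the appendix.

\begin{center}
{\bf Notation and basic results}
\end{center}

We work over $\C$ and follow \cite{Laz04} for positivity, multiplier ideals and Castelnuovo--Mumford regularity. The spaces $N^1$ and $N_1$ are real. A curve class is movable if it is non-negative on the pseudoeffective cone. A fibration is a surjective projective morphism with connected fibres. For a torsion-free sheaf $\sE\neq0$ on $X$ we put $\sE^{[k]}=(\sE^{\otimes k})^{**}$ and $\mu(\sE)=c_1(\sE)/\rk\sE\in N^1(X)$. The \emph{slopes} of a sheaf on a curve or on a polarised surface are its Harder--Narasimhan slopes. Restriction to a general hyperplane section preserves reflexivity, $m$-regularity and any given inclusion of sheaves.

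\begin{proposition}\label{facts}
\begin{enumerate}[1)]
\item \cite[Thm.10.19]{Kol95} Let $q\colon Z\to X$ be a fibration of projective manifolds and $M$ a line bundle with $M\equiv\Lambda+q^*A$, where $(Z,\Lambda)$ is klt and $A$ is an ample $\Q$-divisor. Then $H^i(X,q_*\sO_Z(K_Z+M))=0$ for $i>0$.
\item \cite{Don85} A stable bundle on a polarised smooth projective surface has a Hermite--Einstein metric.
\item \cite[Thm.1]{EL93} Let $F$ be a projective manifold, $H$ very ample and $A$ nef. Then $K_F+(\dim F+2)H+A$ is very ample and its image is cut out by quadrics.
\item \cite[Cor.2.11]{Hor07} A regular foliation on a projective manifold with a compact rationally connected leaf is the relative tangent bundle of a smooth fibration.
\end{enumerate}
\end{proposition}

\section{Almost flat vector bundles}\label{sectionbundles}

\subsection{Adjoint sheaves}

Let $X$ be a projective manifold of dimension $n\geq2$, and let $H$ be very ample. Complete intersections and regularity are taken with respect to $H$.

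\begin{definition}
Let $\eta$ be a $\Q$-divisor on $X$. A non-zero sheaf is \emph{$\eta$-adjoint} if it has the form
$$
\sE=q_*\big(\sO_Z(K_{Z/X}+M)\otimes\sJ(\Lambda)\big),
$$
where $q\colon Z\to X$ is a fibration from a projective manifold, $M$ is a line bundle, and $\Lambda\sim_\Q M+q^*\eta$ is effective. It is \emph{good} over an open set $U$ if $\sE|_U$ is locally free, $q$ is smooth over $U$, and $(Z_x,\Lambda|_{Z_x})$ is klt for all $x\in U$.
\end{definition}

The following is a twisted form of the positivity results of Koll\'ar and Viehweg.

\begin{proposition}\label{adjoint}
Let $\sE$ be $\eta$-adjoint.
\begin{enumerate}[1)]
\item If $A$ is a line bundle and $A-\eta$ is ample, then $H^i(X,\sE(K_X+A))=0$ for $i>0$.
\item For every $k\geq1$ there is a $k\eta$-adjoint subsheaf $\sE^{(k)}\subset\sE^{[k]}$ of full rank, with equality over every open set where $\sE$ is good. If $k\eta$ is integral, then $\sE^{(k)}(k\eta+K_X+(n+1)H)$ is globally generated.
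\item The class $\mu(\sE)+\eta$ is pseudoeffective. On a very general complete intersection curve $B$ all the slopes of $\sE|_B$ are at least $-\eta\cdot B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_k$ be a resolution of the main component of the $k$-fold fibre product $Z^k$ over $X$. Define $\sE^{(k)}$ by $Z_k\to X$ and the sums of the $k$ pull-backs of $M$ and of $\Lambda$. It does not depend on the resolution. Where $\sE$ is good, $Z^k$ is smooth and the multiplier ideals are trivial, since a product of klt pairs is klt. So $\sE^{(k)}=\sE^{\otimes k}$ there.

If $\tau$ is a log resolution of $\Lambda$, replacing $(M,\Lambda)$ by $(\tau^*M-\lfloor\tau^*\Lambda\rfloor,\{\tau^*\Lambda\})$ changes neither $\sE$ nor $\sE^{(k)}$. So we can assume that $(Z,\Lambda)$ is klt, and 1) is Proposition \ref{facts}, 1). Moreover $\sE$ is now good over a dense open set.

Outside a subset of codimension two in $X$, the map $q$ is flat and $\sE$ is locally free. There $Z^k$ is an integral Gorenstein scheme, and $\omega_{Z^k/X}$ is the product of the pull-backs of $\omega_{Z/X}$. The trace map embeds the direct image of $\omega_{Z_k}$ in $\omega_{Z^k}$. Flat base change therefore gives $\sE^{(k)}\subset\sE^{[k]}$. By 1) the twist in 2) is $0$-regular, hence globally generated. So the same twist of $\sE^{[k]}$ is generically generated, and 3) follows by letting $k\to\infty$.
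\end{proof}

\begin{proposition}\label{chtwo}
Let $\sE_j$ be a sequence of $\eta_j$-adjoint sheaves such that $\eta_j\to0$ and $\mu(\sE_j)\to0$ in $N^1(X)$. Then
$$
\liminf_{j\to\infty}\ \frac{\ch_2(\sE_j^{**})\cdot H^{n-2}}{\rk\sE_j}\geq0 .
$$
\end{proposition}

\begin{proof}
Fix $k\geq 1$. We omit the index $j$, put $r=\rk\sE$, and use $o(\cdot)$ for $j\to\infty$. On a very general complete intersection surface $S$ we have a vector bundle $E=\sE^{**}|_S$ and an exact sequence
$$
0\to\sE^{(k)}|_S\to E^{\otimes k}\to Q\to0
$$
with $Q$ torsion. Choose $m>0$ such that $(m-n)H-K_X$ is ample. For $j\gg0$ the sheaves $\sE$ and $\sE^{(k)}$ are $m$-regular by Proposition \ref{adjoint}, 1). So are their restrictions to $S$, and so is $E$, which contains $\sE|_S$ with finite colength.

Let $e\geq1$ be such that $\sO_S$ is $e$-regular. The kernel of $H^0(E(m))\otimes\sO_S(-m)\to E$ is $(m+e)$-regular, so there is a presentation
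$$
\sO_S(-m-e)^{\oplus b_1}\to\sO_S(-m)^{\oplus b_0}\to E\to0 .
$$
As $\dim S=2$, tensoring a bundle with $E$ thus raises its regularity by at most $m+e$. Hence $E^{\otimes k}$ is $t$-regular for $t=k(m+e)$. It follows that $H^1(S,Q(t))=0$, so $\chi(Q(t))\geq0$. Proposition \ref{adjoint}, 3), applied to $\sE^{(k)}$, gives
$$
c_1(Q)\cdot H\leq k\,r^k\,(\mu(\sE)+\eta)\cdot H^{n-1}=o(r^k).
$$
Since $\chi(\sE^{(k)}|_S(m))\geq0$, we obtain
$$
\chi(E^{\otimes k}(m))\geq\chi(Q(m))=\chi(Q(t))-(t-m)\,c_1(Q)\cdot H\geq-o(r^k).
$$
On the other hand $\mu(\sE)\to0$, so Riemann--Roch gives
$$
r^{-k}\chi(E^{\otimes k}(m))=\chi(\sO_S(m))+k\,\frac{\ch_2(E)}{r}+o(1).
$$
Thus the lower limit is at least $-\chi(\sO_S(m))/k$. The integer $m$ does not depend on $k$, and $k$ is arbitrary.
\end{proof}

\subsection{Sections on simply connected surfaces}

The next auxiliary statement is the essential use of the fundamental group. The constant has to be independent of the rank. For related questions on Chern classes of stable bundles see \cite[Sect.4.4]{FLZ21} and \cite{Del25}.

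\begin{proposition}\label{sections}
Let $S$ be a simply connected polarised smooth projective surface. There is a constant $C$ with the following property. If $0<\ep\leq1$ and $E$ is a vector bundle of rank $r$ with slopes in $[-\ep,\ep]$ and $\ch_2(E)\geq-\ep r$, then
$$
h^0(S,E)\geq(1-C\sqrt\ep)\,r .
$$
\end{proposition}

\begin{proof}
Fix a K\"ahler metric in the class of the polarisation. The letter $C$ denotes constants depending only on $S$ and this metric. Pointwise norms $|\cdot|$ of linear maps are Hilbert--Schmidt norms, and $\|\cdot\|$ is the $L^2$-norm.

Refine the Harder--Narasimhan filtration of $E^*$ to a filtration with stable torsion-free quotients, and let $\sG$ be the direct sum of their biduals. Then $c_1(\sG)=-c_1(E)$, $\ch_2(\sG)\geq\ch_2(E)$, and by Serre duality
$$
h^2(S,E)\leq h:=h^0(S,\sG\otimes K_S).
$$
Give each summand a Hermite--Einstein metric, and let $\Theta$ be the curvature of $\sG$. The mean curvature $\Lambda\Theta$ has operator norm at most $C\ep$. By the Chern--Weil formula
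$$
\|\Theta\|^2=\|\Lambda\Theta\|^2-8\pi^2\ch_2(\sG)\leq C\ep r .
$$
As $|\operatorname{tr}\Theta|\leq\sqrt r\,|\Theta|$, we get $|c_1(E)\cdot K_S|\leq C\sqrt\ep\,r$. Since $H^1(S,\sO_S)=0$, Riemann--Roch yields $\chi(E)\geq(1+p_g)r-C\sqrt\ep\,r$. We have $h^0(E)\geq\chi(E)-h$, so it remains to prove
\begin{equation}\label{hbound}
h\leq p_g\,r+C\sqrt\ep\,r .
\end{equation}

Let $s_1,\dots,s_h$ be an orthonormal basis of $H^0(S,\sG\otimes K_S)$. For a holomorphic section $s$, the Bochner formula bounds the Laplacian of $|s|^2$ from below by $-C|s|^2$. Hence $\sup|s|\leq C\|s\|$, that is, evaluation at any point has operator norm at most $C$. Consequently every smooth homomorphism $T$ from $\sG$ to a hermitian bundle satisfies
\begin{equation}\label{bergman}
\sum_i\|Ts_i\|^2\leq C\|T\|^2 .
\end{equation}
In particular $h\leq Cr$. By Lemma \ref{gauge} there is a smooth homomorphism $\Psi\colon\sG\to S\times\C^r$ of operator norm at most one with
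$$
\|\nabla\Psi\|^2+\|1-\Psi^*\Psi\|^2\leq C\ep r .
$$
By \eqref{bergman} and the Cauchy--Schwarz inequality,
$$
\sum_i\|\Psi s_i\|^2=h-\sum_i\langle(1-\Psi^*\Psi)s_i,s_i\rangle\geq h-C\sqrt\ep\,r .
$$
Let $\Pi$ be the orthogonal projection onto $H^0(S,K_S)^{\oplus r}$. The spectral gap of $\bar\partial$ on the fixed line bundle $K_S$ and \eqref{bergman} give
$$
\sum_i\|(1-\Pi)\Psi s_i\|^2\leq C\sum_i\|(\bar\partial\Psi)s_i\|^2\leq C\ep r .
$$
Finally the map $s\mapsto\Pi\Psi s$ has operator norm at most one and rank at most $p_gr$, so $\sum_i\|\Pi\Psi s_i\|^2\leq p_gr$. These three inequalities prove \eqref{hbound}.
\end{proof}

\section{Simply connected projective manifolds and their extremal classes}\label{sectionproof}

In this section we prove the results of the introduction. The direct images are constructed in Subsection \ref{subsectiongraph} and their degrees are bounded in Subsection \ref{subsectionextremal}. Their triviality, which is the main step, is shown in Subsection \ref{subsectiontrivial}.

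\begin{setup}\label{setup}
Let $X$ be a simply connected projective manifold of dimension $n$, and let $H$ be very ample. We regard $\operatorname{Pic}(X)$ as a lattice in $N^1(X)$. Represent the MRC fibration by a smooth proper morphism $\varphi\colon X_0\to Y_0$ on a dense open set $X_0\subset X$. We assume that its fibres have dimension $d$ with $0<d<n$. A \emph{$\varphi$-open set} is the preimage of a dense Zariski open subset of $Y_0$.

Let $\sP^\circ$ be the interior of $\sP$. A class in $\sP^\circ$ is ample on a general fibre. If it is rational, some multiple is a line bundle without base points on a $\varphi$-open set.

Let $\sF\subset T_X$ be the saturated subsheaf extending $T_{X_0/Y_0}$, and let $X^\circ\supset X_0$ be the locus where it is a subbundle. Its complement has codimension at least two. Put $K_\sF=-\det\sF$ and
$$
N=K_X-K_\sF\in V .
$$
A smooth projective compactification $\bar Y$ of $Y_0$ is not uniruled \cite{GHS03}, so $K_{\bar Y}$ is pseudoeffective \cite{BDPP13}. The differential of $\varphi$ gives a non-zero map $\varphi^*K_{\bar Y}\to N$ outside codimension two. Hence $N$ is pseudoeffective.
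\end{setup}

\subsection{The graph of the MRC fibration}\label{subsectiongraph}

For $r\geq1$ take the closure in $X^{r+1}$ of the $(r+1)$-fold fibre product of $X_0$ over $Y_0$. Let $\Gamma_r$ be a projective resolution of its normalisation that does not modify the smooth locus, and let
$$
q,p_1,\dots,p_r\colon\Gamma_r\to X
$$
be the projections. Over $x\in X_0$ the map $q$ is smooth with fibre $F_x^r$, where $F_x$ is the fibre of $\varphi$ through $x$.

Near a point of $X^\circ$ choose an analytic chart $T\times P$ in which the plaques of $\sF$ are the sets $\{t\}\times P$. The leaves meeting $X_0$ are the fibres of $\varphi$, so every $\varphi$-open set meets the chart in a dense union of plaques. Hence $T\times P^{r+1}$ is a smooth local branch of the closure above, and it lifts to an open subset of $\Gamma_r$. The small diagonals of these branches glue to a section
$$
\sigma\colon X^\circ\to\Gamma_r
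$$
of $q$, along which $q$ is smooth. We have $p_i\circ\sigma=\mathrm{id}$.

Call a $\Q$-divisor on $\Gamma_r$ \emph{negligible} if its support is disjoint from $q^{-1}(X_0)\cup\sigma(X^\circ)$. We write $\approx$ for $\Q$-linear equivalence modulo negligible divisors.

\begin{lemma}\label{negligible}
The line bundle $K_{\Gamma_r/X}-\sum p_i^*K_\sF$ is linearly equivalent to a negligible divisor. For every rational class $\eta\in V$ we have $p_i^*\eta\approx q^*\eta$.
\end{lemma}

\begin{proof}
The differentials of the $p_i$ identify $T_{\Gamma_r/X}$ with $\bigoplus p_i^*\sF$, both over $X_0$ and on the sets $T\times P^{r+1}$. This proves the first statement.

A line bundle in $V$ is trivial on the rationally connected fibres. So it is linearly equivalent to a divisor $D$ that is disjoint from a $\varphi$-open set. Then $D$ is pulled back from $Y_0$ on $X_0$, and from $T$ in each chart. Thus $p_i^*D-q^*D$ is negligible.
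\end{proof}

Let $G$ be a line bundle on $X$. For $U\subset X^\circ$ Zariski open, let $\sW(G)(U)$ be the space of sections of $p_1^*G$ on $q^{-1}(U\cap X_0)\subset\Gamma_1$ that extend regularly to a neighbourhood of $\sigma(U)$.

\begin{lemma}\label{sheaves}
The sheaf $\sW(G)$ extends to a reflexive coherent sheaf on $X$, with $\sW(G)|_{X_0}=\varphi^*\varphi_*\sO_{X_0}(G)$. There are multiplication maps $\sW(G)\otimes\sW(G')\to\sW(G+G')$.
\end{lemma}

\begin{proof}
Relative jets of sufficiently high order along $\sigma$ embed the quasi-coherent sheaf $\sW(G)$ in a vector bundle on $X^\circ$. So it is coherent and torsion-free. If the polar divisor of a rational section of $p_1^*G$ meets $\sigma(U)$, the intersection has codimension at most one in $\sigma(U)$. Hence sections of $\sW(G)$ extend across subsets of codimension two, and $\sW(G)$ is reflexive. The description on $X_0$ is flat base change, and products of sections are defined in the obvious way.
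\end{proof}

In particular $\mu(\sW(G))\in V$ if $\sW(G)\neq0$, and $\sW(\sO_X)=\sO_X$.

\subsection{Positivity on extremal classes}\label{subsectionextremal}

Extremality is used only through the next lemma, which is a variant of Herv\'e's characterisation of extreme points in convex analysis.

\begin{lemma}\label{room}
Let $\gamma\in\sC$ be $\varphi$-extremal, let $D\in N^1(X)$, and let $\ep,m>0$. Then there are a line bundle $L$ and a rational class $\eta\in V$ such that
$$
L-D+\eta\in\sP^\circ,\qquad (L-D+\eta)\cdot\gamma<\ep,
$$
and $L-mH$ is ample on a general fibre.
\end{lemma}

\begin{proof}
Let $\Omega\subset N^1(X)/V$ be the image of the open convex set $\{\xi\in\sP^\circ\mid\xi\cdot\gamma<\ep\}$. We claim that $\Omega$ contains arbitrarily large balls. A convex set of finite inradius lies between two parallel hyperplanes. So otherwise there is a non-zero $\delta\in V^\perp$ with $|\delta|\leq\ep$ on $\Omega$. By homogeneity $|\xi\cdot\delta|\leq\xi\cdot\gamma$ for all $\xi\in\sP^\circ$. Thus $\gamma\pm\delta\in\sC$, a contradiction.

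Hence there is a lattice point $L$ such that both $L-D$ and $L-mH$ map into $\Omega$. We can take $\eta$ rational because $V$ is a rational subspace and the conditions are open.
\end{proof}

\begin{lemma}\label{construction}
Let $\Delta$ be an effective $\Q$-divisor that is klt on a general fibre, and let $G'$ be a line bundle with $\sW(G')\neq0$. There is a rational number $c>0$ such that
$$
D=\Delta+c\,\big(G'-\mu(\sW(G'))\big)
$$
has the following property. Let $L$ be a line bundle and $\eta\in V$ a rational class with $L-D+\eta\in\sP^\circ$. Suppose that $G=K_\sF+L$ is globally generated when restricted to a general fibre. Then $G+\eta\in\sP$.

If moreover $\Delta=0$ and $G'=\sO_X$, so that $D=0$, then $\sW(G)$ contains an $\eta$-adjoint subsheaf of full rank.
\end{lemma}

\begin{proof}
Put $r=\rk\sW(G')$ and $\mu'=\mu(\sW(G'))$. We work on $\Gamma_r$. For a local frame $w_1,\dots,w_r$ of $\sW(G')$, form the determinant of the matrix whose $(i,l)$ entry is $w_l$ evaluated on the $i$-th factor. These determinants define a non-zero rational section of $\sum p_i^*G'-q^*\det\sW(G')$. It is regular over $X_0$ and along $\sigma$ wherever $\sW(G')$ is locally free, so its polar divisor is negligible. By Lemma \ref{negligible} its zero divisor $\Xi$ satisfies
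$$
\Xi\approx\sum p_i^*(G'-\mu').
$$
For general $x$, the restriction of $\Xi$ to $F_x^r$ is defined by the determinant of a basis of $H^0(F_x,G')$, so it depends only on $\varphi(x)$. Hence for small $c>0$ the divisor $(1+c)(\sum p_i^*\Delta+c\,\Xi)$ is klt on all the $q$-fibres over some $\varphi$-open set. Fix such a rational $c$.

Now let $L$ and $\eta$ be given. For $b$ large and divisible let $D_b$ be a general member of $|b(L-D+\eta)|$. It is smooth on a general fibre of $\varphi$. Since the klt condition is convex,
$$
\Lambda_0=\frac1b\sum p_i^*D_b+\sum p_i^*\Delta+c\,\Xi
$$
is klt on all the $q$-fibres over a $\varphi$-open set $X_1$. By Lemma \ref{negligible} there is a negligible $\Q$-divisor $R$ with
$$
\sum p_i^*L+r\,q^*\eta\sim_\Q\Lambda_0+R .
$$
So $M=\sum p_i^*L-\lfloor R\rfloor$ and $\Lambda=\Lambda_0+\{R\}$ define an $r\eta$-adjoint sheaf $\sE$. After shrinking $X_1$, it is good over $X_1$ and equal to $\sW(G)^{\otimes r}$ there.

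The line bundle $K_{\Gamma_r/X}+M$ differs from $\sum p_i^*G$ by a negligible divisor. For $r=1$ this gives $\sE\subset\sW(G)$, which proves the last statement. For any $r$, restriction to $\sigma$ gives a morphism $\sE\to\sO_X(rG)$ on $X^\circ$, hence on $X$. Shrinking $X_1$ again, we can assume that it is surjective on $X_1$. Then so is the induced morphism $\sE^{(k)}\to\sO_X(krG)$ for every $k$. By Proposition \ref{adjoint}, 2) the line bundle
$$
kr(G+\eta)+K_X+(n+1)H
$$
has no base point on $X_1$ for all sufficiently divisible $k$. Hence $G+\eta\in\sP$.
\end{proof}

\begin{proposition}\label{degree}
In the situation of Setup \ref{setup}, let $\Delta$ and $\gamma$ be as in Theorem \ref{inequality}. Then $(K_X+\Delta)\cdot\gamma\geq0$. If equality holds, then $N\equiv0$, $K_\sF\cdot\gamma=\Delta\cdot\gamma=0$, and
\begin{equation}\label{detbound}
\mu(\sW(G'))\cdot\gamma\leq G'\cdot\gamma
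\end{equation}
for every line bundle $G'$ with $\sW(G')\neq0$.
\end{proposition}

\begin{proof}
Let $D$ be any class as in Lemma \ref{construction}, and choose $L,\eta$ by Lemma \ref{room} with $m=n$. On a general fibre $F$ the bundle $K_F+L|_F$ is $0$-regular by Kodaira vanishing, hence globally generated. So $K_\sF+L+\eta\in\sP$, and
$$
0\leq(K_\sF+L+\eta)\cdot\gamma<(K_\sF+D)\cdot\gamma+\ep .
$$
As $\ep$ is arbitrary,
\begin{equation}\label{harnack}
(K_\sF+D)\cdot\gamma\geq0 .
\end{equation}
Choose a rational $t>0$ such that $(1+t)\Delta$ is klt on a general fibre, and write
$$
K_X+\Delta=N+\frac{t}{1+t}\,K_\sF+\frac1{1+t}\,\big(K_\sF+(1+t)\Delta\big).
$$
The first term is non-negative on $\gamma$ by transversality, and the other two by \eqref{harnack} with $G'=\sO_X$. In case of equality all three vanish on $\gamma$, and transversality gives $N\equiv0$. Then \eqref{detbound} is \eqref{harnack} with $\Delta=0$.
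\end{proof}

\subsection{Triviality of the direct images}\label{subsectiontrivial}

\begin{proposition}\label{trivial}
In the situation of Setup \ref{setup}, let $\gamma\in\sC$ be transverse and $\varphi$-extremal, with $K_X\cdot\gamma=0$. Then there are line bundles $G_j$ on $X$ such that:
\begin{enumerate}[1)]
\item $G_j\cdot\gamma\to0$;
\item $G_j-K_\sF-jH$ is ample on a general fibre;
\item for every $a\geq1$, the sheaf $\sW(aG_j)$ is a trivial vector bundle for $j\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1. Choice of the line bundles.} Fix a norm on $N^1(X)$, and let $j\geq n$. By Dirichlet's approximation theorem there is an integer $b_j$ such that every $\eta'\in V$ has a multiple $b\eta'$, with $1\leq b\leq b_j$, at distance less than $1/j$ from a line bundle $L''\in V$. Let $L',\eta'$ be given by Lemma \ref{room} for $D=0$, $\ep=1/(jb_j)$ and $m=j$. Put
$$
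L_j=bL'+L'',\qquad\eta_j=b\eta'-L'',\qquad G_j=K_\sF+L_j .
$$
Then $L_j+\eta_j\in\sP^\circ$, $(L_j+\eta_j)\cdot\gamma\to0$ and $\eta_j\to0$. Statement 2) is clear, and 1) holds since $K_\sF\cdot\gamma=0$ by Proposition \ref{degree}.

We now omit the index $j$. All limits and symbols $o(\cdot)$ refer to $j\to\infty$ with $a$ fixed. Put $\sW_a=\sW(aG)$ and $r_a=\rk\sW_a$. On a very general fibre $F$ we have $r_a=\chi(F,aG)$. By 2), for $1\leq i\leq d$ we have $G|_F^{d-i}\cdot H|_F^i=o(G|_F^d)$. Every subvariety is a component of a complete intersection, so the same estimate holds with $H|_F^i$ replaced by any fixed cycle of codimension $i$. By Riemann--Roch,
\begin{equation}\label{doubling}
r_{2a}/r_a\to2^d .
\end{equation}

{\em Step 2. The slopes tend to zero.} Lemma \ref{construction} gives $G+\eta\in\sP$. Hence
$$
(aG-K_\sF)+a\eta=(L+\eta)+(a-1)(G+\eta)\in\sP^\circ ,
$$
and by the same lemma $\sW_a$ contains an $a\eta$-adjoint subsheaf $\sE_a$ of full rank. The classes $\mu(\sE_a)+a\eta$ and $\mu(\sW_a)-\mu(\sE_a)$ are pseudoeffective. Their sum lies in $V$, and by \eqref{detbound} its degree on $\gamma$ is at most $a(G+\eta)\cdot\gamma=o(1)$. Since $\gamma$ is transverse, the sum tends to zero, and then so do both summands. Thus
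\begin{equation}\label{firstchern}
\mu(\sE_a)\to0,\qquad\mu(\sW_a)\to0 .
\end{equation}

We have only introduced countably many sheaves. Choose a complete intersection surface $S$ and a curve $B\subset S$ in $|H|_S|$ that are very general with respect to all of them. Then $E_a=\sE_a^{**}|_S$ and $\sW_a|_S$ are vector bundles. By Proposition \ref{adjoint}, 3) the slopes of $E_a|_B$ are at least $-o(1)$, hence so are those of $\sW_a|_B$.

Let $W'\subset\sW_a|_B$ be the maximal destabilising subbundle, of slope $\mu_{\max}$, and let $I$ be the image of
$$
W'\otimes\sW_a|_B\to\sW_{2a}|_B .
$$
At a very general point $x\in B$ this is the multiplication of sections on the irreducible variety $F_x$. So $\rk I\geq r_a$. As minimal slopes add under tensor products, $I$ has slope at least $\mu_{\max}-o(1)$. The quotient $\sW_{2a}|_B/I$ has degree at least $-o(r_{2a})$. So \eqref{firstchern} and \eqref{doubling} give $\deg I\leq o(r_a)$, whence $\mu_{\max}\leq o(1)$. Therefore all the slopes of $\sW_a|_B$ and $E_a|_B$ tend to zero. Restricting saturated subsheaves to $B$, we see that the slopes of $E_a$ on $S$ also tend to zero.

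{\em Step 3. There are many sections.} The surface $S$ is simply connected by the Lefschetz theorem. By \eqref{firstchern} and Proposition \ref{chtwo} we have $\ch_2(E_a)\geq-o(r_a)$. Proposition \ref{sections}, applied to $E_a$ and to its dual, yields
\begin{equation}\label{many}
h^0(S,E_a)\geq(1-o(1))\,r_a,\qquad h^0(S,E_a^*)\geq(1-o(1))\,r_a .
\end{equation}
Let $W$ be $E_a$, $\sW_a|_S$ or one of their duals. For $j\gg0$ the slopes of $W|_B$ are less than one, so no line bundle of positive degree injects into $W|_B$. In particular a non-zero section of $W$ cannot vanish along $B$ to an order $l\geq1$, since this would give an injection $\sO_B(lH)\to W|_B$. It follows that
\begin{equation}\label{nozero}
\text{a non-zero section of $W$ on $B$ or on $S$ has no zero on $B$.}
\end{equation}

{\em Step 4. Triviality on $S$.} Let $T$ be $B$ or $S$, and suppose that for every $a$
\begin{equation}\label{hypothesis}
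h^0(T,\sW_a|_T)\geq(1-o(1))\,r_a,\qquad h^0(T,\sW_a^*|_T)\geq(1-o(1))\,r_a .
\end{equation}
We claim that $\sW_a|_T$ is then trivial for $j\gg0$.

Let $x\in B$ be very general, and let $w$ be a non-zero element of the fibre $\sW_a(x)=H^0(F_x,aG)$. By \eqref{nozero}, the products $u(x)\,w$ with $u\in H^0(T,\sW_a|_T)$ form a subspace of $\sW_{2a}(x)$ of dimension at least $(1-o(1))r_a$. The annihilator of $H^0(T,\sW_{2a}^*|_T)$ in $\sW_{2a}(x)$ has dimension $o(r_{2a})=o(r_a)$. Both estimates are independent of $w$. So for $j\gg0$ and every $w\neq0$ there are sections $u$ of $\sW_a|_T$ and $\lambda$ of $\sW_{2a}^*|_T$ with $\lambda(u(x)w)\neq0$. Then $\lambda(u\,\cdot)$ is a section of $\sW_a^*|_T$ that does not annihilate $w$.

Hence the global sections of $\sW_a^*|_T$ span its fibre at $x$. By \eqref{nozero} the evaluation map
$$
H^0(T,\sW_a^*|_T)\otimes\sO_T\to\sW_a^*|_T
$$
is an isomorphism at every point of $B$. If $T=S$, the zero divisor of its determinant misses the ample curve $B$, so it is empty. This proves the claim.

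For $T=B$, condition \eqref{hypothesis} follows from \eqref{many} and \eqref{nozero}, because $E_a|_B\subset\sW_a|_B$ has colength $o(r_a)$ by \eqref{firstchern}. So $\sW_a|_B$ is trivial for $j\gg0$. By \eqref{nozero} the inclusion $\sO_B^{\oplus r_a}\simeq\sW_a^*|_B\subset E_a^*|_B$ is injective on every fibre, so it is an isomorphism. Since $B$ is ample, we get $E_a=\sW_a|_S$. Now \eqref{many} is condition \eqref{hypothesis} for $T=S$, so $\sW_a|_S$ is trivial for $j\gg0$.

{\em Step 5. Triviality on $X$.} We go up the flag of complete intersections from $S$ to $X$. Let $X''\subset X'$ be two consecutive members, and suppose that the reflexive sheaf $W=\sW_a|_{X'}$ is trivial on $X''$. By Kodaira vanishing on $X''$, the map $H^1(X',W(-t-1))\to H^1(X',W(-t))$ is surjective for $t\geq1$. These groups vanish for $t\gg0$ by the lemma of Enriques--Severi--Zariski. So $H^1(X',W(-1))=0$, and the trivialisation lifts to a morphism $\sO_{X'}^{\oplus r_a}\to W$. It is an isomorphism along the ample divisor $X''$, hence in codimension one, hence everywhere.
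\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{inequality}]
If $X$ is rationally connected, then $V=0$, the only $\varphi$-extremal class is zero, and $Y$ is a point. If $X$ is not uniruled, then $V=N^1(X)$ and $K_X$ is pseudoeffective, so the statement follows from transversality. Thus we can use Setup \ref{setup}, and the inequality is Proposition \ref{degree}.

Suppose that equality holds. Then $N\equiv0$ and $K_X\cdot\gamma=K_\sF\cdot\gamma=\Delta\cdot\gamma=0$. By transversality there is a $c_0>0$ such that $R\cdot\gamma\geq c_0$ for every non-zero effective integral divisor $R$ with class in $V$. By Proposition \ref{trivial} there is a line bundle $G$ with $G\cdot\gamma<c_0$, such that $\sW(G)$ and $\sW(2G)$ are trivial and $G$ is as ample as we wish on a general fibre $F$. In particular we can assume that $K_F+G|_F$ is globally generated and, by Proposition \ref{facts}, 3), that $G|_F$ embeds $F$ as an intersection of quadrics.

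{\em Step 1. A rational map onto the fibre.} Let $a\in\{1,2\}$. For all the fibres $F$ in some $\varphi$-open set $X_1$ we have $\sW(aG)|_F=H^0(F,aG)\otimes\sO_F$. So a global section of $\sW(aG)$ is constant along these fibres, and it equals $p_1^*u$, where $u\in H^0(X,aG)$ is its restriction to $\sigma$. Conversely every $p_1^*u$ is a section of $\sW(aG)$. Since $\sW(aG)$ is trivial, the restriction map
$$
H^0(X,aG)\to H^0(F,aG)
$$
is bijective. After shrinking $X_1$, the rational map $g$ defined by $|G|$ is therefore regular on $X_1$ and embeds each of its fibres. The quadrics containing the image form the kernel of $\operatorname{Sym}^2H^0(X,G)\to H^0(X,2G)$, which does not depend on the fibre. So all the fibres have the same image. We obtain a rational map $g\colon X\dashrightarrow F$ that is an isomorphism on every fibre in $X_1$.

{\em Step 2. The tangent bundle splits.} Let $X'\subset X^\circ$ be the locus where $g$ is a morphism. Its complement in $X$ has codimension at least two, so we can regard line bundles and divisors on $X'$ as objects on $X$. Let $R$ be the zero divisor of the determinant of $dg\colon\sF\to g^*T_F$, and let $R'$ be the fixed part of $|G|$. Both are disjoint from $X_1$, so their classes lie in $V$. We have
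$$
K_\sF+G\sim g^*(K_F+G|_F)+R+R' .
$$
The first term on the right has no base point on $X_1$, so it lies in $\sP$. Intersecting with $\gamma$ gives $(R+R')\cdot\gamma\leq G\cdot\gamma<c_0$. Hence $R=0$, and $T_{X'}=\sF|_{X'}\oplus\ker dg$.

The corresponding projector of $T_{X'}$ extends to $X$. So $T_X=\sF\oplus\sG$, where $\sF$ and $\sG$ are subbundles, and both are integrable because they are so on $X'$. We conclude as in \cite{CH19}. By Proposition \ref{facts}, 4) there is a smooth fibration $X\to Y$ with $T_{X/Y}=\sF$, and $\sG$ is a flat holomorphic connection on it. Since $Y$ is simply connected, Ehresmann's theorem gives $X\simeq Y\times F$. The class $N$ is the pull-back of $K_Y$. So $K_Y\equiv0$, and therefore $K_Y\sim0$.

{\em Step 3. The boundary and the converse.} Let $X=Y\times F$ with $K_Y\sim0$ and $F$ rationally connected. Then $\operatorname{Pic}(X)=\operatorname{Pic}(Y)\oplus\operatorname{Pic}(F)$ and $V=N^1(Y)$. By the K\"unneth formula, $\sP$ is the product of the pseudoeffective cone of $Y$ and the nef cone of $F$. So $\sC$ is the product of the movable cone of $Y$ and $\NE(F)$, and a $\varphi$-extremal class has the form $\gamma=(\gamma_Y,0)$. Thus $(K_X+\Delta)\cdot\gamma=\Delta_Y\cdot\gamma_Y$, where $\Delta_Y$ is the restriction of $\Delta$ to a general slice $Y\times\{f\}$. By transversality this number vanishes exactly when $\Delta_Y=0$, that is, when $\Delta$ is pulled back from $F$.
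\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X=Y\times F$ is as in (a), then $K_X$ vanishes on the face $\NE(Y)\times\{0\}$. This face contains the complete intersection curves of the slices $Y\times\{f\}$, which are transverse and movable. If $Y$ is a point we use the zero class.

Conversely, let $\Phi$ be a face as in (b), and let $\beta\in\Phi$ be transverse and movable. The set
$$
\Sigma=\Phi\cap\sC\cap(\beta+V^\perp)
$$
is closed, convex and non-empty, and it contains no line. So it has an extreme point $\gamma$, which is transverse because it agrees with $\beta$ on $V$. Suppose that $\gamma\pm\delta\in\sC$ with $\delta\in V^\perp$. Since $\sC\subset\NE(X)$ and $\Phi$ is a face, both classes lie in $\Sigma$, so $\delta=0$. Hence $\gamma$ is $\varphi$-extremal. As $K_X\cdot\gamma\leq0$, we are in the equality case of Theorem \ref{inequality}.
\end{proof}

Taking $\Phi=\NE(X)$ and $\beta=H^{n-1}$ in this construction shows that transverse $\varphi$-extremal classes always exist.

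\begin{proof}[Proof of Corollary \ref{relative}]
Let $A$ be ample on $Z$, and let $\Phi$ be the face of $\NE(X)$ on which $g^*A$ vanishes. For every $\ep>0$ the class $-K_X+\ep H+m\,g^*A$ is ample for $m\gg0$. So $-K_X$ is non-negative on $\Phi$.

Let $\beta\in\Phi$ be the class of a complete intersection curve in a general fibre of $g$, or $\beta=0$ if $g$ is birational. It is movable. A pseudoeffective class $\eta$ stays pseudoeffective on a very general fibre of $g$, so $\eta\cdot\beta=0$ only if $\eta$ is numerically trivial on this fibre. Hence $\beta$ is transverse, and Theorem \ref{main} applies.
\end{proof}

\begin{example}\label{example}
Let $E$ be an elliptic curve, let $\mathcal L$ be the normalised Poincar\'e bundle on $E\times E$, and put $P=\PP(\sO\oplus\mathcal L)$. The involution $(y,z)\mapsto(y,-z)$ pulls $\mathcal L$ back to $\mathcal L^{-1}$. So it lifts to an involution $\iota$ of $P$ that exchanges the two distinguished sections. The fixed locus of $\iota$ is a curve, \'etale over the first factor. Thus $P/\iota$ has transversal $A_1$-singularities, and blowing them up gives a crepant resolution $X$.

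The first projection induces a smooth fibration $\varphi\colon X\to E$ in rational surfaces. This is the MRC fibration, and $V$ is spanned by the class of a fibre. The second projection induces $g\colon X\to E/\{\pm1\}=\PP^1$. Since $\mathcal L$ has degree zero on each $E\times\{z\}$, the divisor $-K_P$ is nef over the second factor. So $-K_X$ is $g$-nef. The general fibre of $g$ dominates $E$, so the preceding proof shows that $X$ satisfies condition (b) of Theorem \ref{main}.

However, the anticanonical Iitaka dimension of $\varphi^{-1}(y)$ equals that of $\PP(\sO_E\oplus\mathcal L|_{\{y\}\times E})$. It is one if $y$ is a torsion point and zero otherwise. Hence $\varphi$ is not isotrivial.
\end{example}

\appendix
\section{An analytic lemma}

Gromov \cite{Gro96} observed that on a compact simply connected manifold a bundle whose curvature is small in the operator norm is trivial, whatever its rank; see also \cite{Lis13}. We need an $L^2$ version of this argument. As before, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the associated $L^2$-norm.

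\begin{lemma}\label{gauge}
Let $S$ be a compact simply connected Riemannian manifold. There is a constant $C$ with the following property. Let $\sG$ be a hermitian bundle of any rank $r$, with a unitary connection of curvature $\Theta$. Then there is a smooth homomorphism $\Psi\colon\sG\to S\times\C^r$ of operator norm at most one such that
$$
\|\nabla\Psi\|+\|1-\Psi^*\Psi\|\leq C\|\Theta\| .
$$
\end{lemma}

\begin{proof}
Put $\theta=\|\Theta\|$. Fix a finite cover by geodesic balls $U_i$, so small that each $U_i$ and the balls meeting it are convex and relatively compact in a common chart. The non-empty intersections are convex, so the nerve of the cover is simply connected.

For $z\in U_i$, trivialise $\sG|_{U_i}$ by parallel transport along the segments starting at $z$. The connection form $\alpha_z$ in this frame satisfies
$$
|\alpha_z(x)|^2\leq C\int_0^1|\Theta|^2\big(tx+(1-t)z\big)\,dt .
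$$
Integrate over $(x,z)\in U_i\times U_i$, first in $x$ when $t\geq\frac12$ and first in $z$ when $t\leq\frac12$. The result is at most $C\theta^2$. A suitable choice of $z$ therefore gives a unitary trivialisation $\psi_i\colon\sG|_{U_i}\to U_i\times\C^r$ with $\|\nabla\psi_i\|\leq C\theta$.

The transition maps $g_{il}=\psi_i\psi_l^{-1}$ satisfy $\|dg_{il}\|\leq C\theta$. The Poincar\'e inequality on $U_i\cap U_l$, applied to each matrix entry, gives
$$
\iint|g_{il}(x)-g_{il}(y)|^2\,dx\,dy\leq C\theta^2 .
$$
So there are constant unitary matrices $c_{il}=c_{li}^{-1}$ with $\|g_{il}-c_{il}\|\leq C\theta$. Integrating the cocycle relation over a non-empty triple intersection, we get
$$
|c_{il}\,c_{lm}\,c_{mi}-1|\leq C\theta .
$$
Multiplying the $\psi_i$ by constant unitary matrices, we can assume that $c_{il}=1$ on the edges of a maximal tree of the nerve. Every other edge closes a loop, which can be contracted across a fixed finite number of triangles. The Hilbert--Schmidt distance on the unitary group is bi-invariant, so $|c_{il}-1|\leq C\theta$ for every edge. Hence $\|\psi_i-\psi_l\|\leq C\theta$ on $U_i\cap U_l$.

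Let $(\rho_i)$ be a fixed partition of unity subordinate to the cover, and put $\Psi=\sum\rho_i\psi_i$. Its operator norm is at most one. On $U_l$ we have
$$
\Psi-\psi_l=\sum_i\rho_i(\psi_i-\psi_l),\qquad
\nabla\Psi=\sum_i\rho_i\nabla\psi_i+\sum_i d\rho_i\otimes(\psi_i-\psi_l).
$$
Both have $L^2$-norm at most $C\theta$. Since $\psi_l$ is unitary, the lemma follows.
\end{proof}

\end{document}
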